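# Exactness is detected by bounded cohomology in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a discrete group $G$ act on a compact space $X$. For every $n\ge1$ we compute the seminorm of a canonical bounded cohomology class of degree $n$ attached to the action. It is $0$ if the action is topologically amenable and $n+1$ otherwise. Consequently, exactness of $G$ is characterised by vanishing of bounded cohomology in any one positive degree, and by the existence of an approximately invariant expectation of any one degree, with an optimal constant. The earlier characterisations, due to Douglas–Nowak, Brodzki–Niblo–Nowak–Wright and Monod, all rest on the case $n=1$. When $X$ is a point, we obtain that every non-amenable group has infinite bounded cohomological dimension with dual coefficients, and that $\ell^1(G)$ is $n$-amenable only if it is amenable.

## 1. Introduction

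### 1.1. Setting

Throughout, $G$ is a discrete group acting by homeomorphisms on a non-empty compact Hausdorff space $X$. The action is *amenable* if, for every finite $S\subseteq G$ and every $\varepsilon>0$, there is a norm-continuous map $\xi:X\to\operatorname{Prob}(G)\subseteq\ell^1(G)$ with
$$\|\xi(sx)-s\xi(x)\|_1<\varepsilon\qquad(x\in X,\ s\in S).$$
The group $G$ is amenable if and only if its action on a point is amenable. It is exact if and only if its action on the Stone–Čech compactification $\beta G$ is amenable [HR, O].

Banach spaces are real, and Banach $G$-modules are isometric. For such a module $E$, let $C_b^n(G,E)$ be the space of bounded equivariant maps $G^{n+1}\to E$, with the supremum norm and the differential
$$df(g_0,\dots,g_{n+1})=\sum_i(-1)^if(g_0,\dots,\widehat{g_i},\dots,g_{n+1}).$$
The cohomology $H_b^n(G,E)$ carries the quotient seminorm. Its quotient by the classes of seminorm zero is the reduced cohomology $\overline H{}_b^n(G,E)$.

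For a Banach $G$-module $V$, the group acts on $C(X,V)$ by $(gf)(x)=g(f(g^{-1}x))$. Following [M2], a *$(G,X)$-module* is a Banach $G$-module $E$ with a compatible Banach $C(X)$-module structure. It is of *type M* if
$$\sum_i\|\varphi_iu\|\le\Big\|\sum_i\varphi_i\Big\|\,\|u\|$$
for all $u\in E$ and all finite families of non-negative $\varphi_i\in C(X)$. Every module $C(X,V)^*$ is of type M [M2].

### 1.2. Previously known results

Douglas and Nowak [DN1] proved that a finitely generated group is exact if and only if it has an *invariant expectation*. They deduced that the bounded cohomology of an exact group vanishes with coefficients in weak-\* closed Hopf modules. They later showed that this vanishing holds for all finitely generated groups [DN2], so Hopf modules do not detect exactness.

The strongest known form of these results is due, independently, to Brodzki, Niblo, Nowak and Wright and to Monod. We use Monod's formulation.

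**Theorem 0** ([BNNW], [M2]). *The following are equivalent.*

1. *The action of $G$ on $X$ is amenable.*
2. *$C(X,\ell^1(G))^{**}$ contains a $G$-invariant element summing to $1_X$.*
3. *$H_b^1(G,E^*)=0$ for every $(G,X)$-module $E$ of type M.*
4. *$H_b^n(G,E^*)=0$ for every such $E$ and every $n\ge1$.*

Here amenability is recovered from degree one. Dimension shifting carries vanishing only to higher degrees. The theorem therefore leaves open whether a non-exact group can satisfy this vanishing in degree $2$, or in all large degrees. I know of no earlier result excluding this in any degree $n\ge2$.

More is known when $X$ is a point, where Theorem 0 is Johnson's theorem [J]. Monod's random subgroup argument [M1], together with the Gaboriau–Lyons theorem [GL], shows that a non-amenable group has bounded cohomological dimension at least $3$ with dual coefficients. As far as I know, it was open whether this dimension can be finite and non-zero, even for the free group $F_2$. See [M1] and [FLM, Appendix A] for these dimensions, and [P] for the corresponding problem about Banach algebras, which goes back to Johnson.

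### 1.3. New results

Write $[g_0,\dots,g_k]$ for the standard basis vectors of $\ell^1(G^{k+1})$, on which $G$ acts diagonally. Put
$$\partial[g_0,\dots,g_k]=\sum_{i=0}^k(-1)^i[g_0,\dots,\widehat{g_i},\dots,g_k],
\qquad Z_k=\ker\big(\partial:\ell^1(G^{k+1})\to\ell^1(G^k)\big).$$
Here $\ell^1(G^0)=\mathbb R$, so $Z_0$ consists of the functions of sum zero. For $n\ge1$ consider the bounded equivariant cocycles
$$J_n(g_0,\dots,g_n)=\partial[g_0,\dots,g_n],$$
$$J_1^{\cup n}(g_0,\dots,g_n)=(\delta_{g_1}-\delta_{g_0})\otimes\dots\otimes(\delta_{g_n}-\delta_{g_{n-1}}).$$
Both take values in $Z_{n-1}$. Regarding their values as constant functions on $X$, we obtain classes
$$[J_n],\ [J_1^{\cup n}]\ \in\ H_b^n\big(G,C(X,Z_{n-1})^{**}\big).$$
The class $[J_1]$ is the Johnson class of the action, introduced in [BNNW]. For $X$ a point, higher Johnson classes are studied in [EM].

**Theorem A.** *Let $n\ge1$. If the action of $G$ on $X$ is amenable, then $[J_n]=[J_1^{\cup n}]=0$. If it is not amenable, then*
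$$\|[J_n]\|=n+1\qquad\text{and}\qquad\|[J_1^{\cup n}]\|\ge n+1.$$

To state the consequence for expectations, put $W_k=C(X,\ell^1(G^{k+1}))^{**}$ for $k\ge-1$. The boundary induces maps $\partial:W_k\to W_{k-1}$.

**Definition.** An *expectation of degree $k\ge0$* is a cochain $M\in C_b^k(G,W_k)$ such that $\partial M(\mathbf g)=\partial[\mathbf g]$ for all $\mathbf g\in G^{k+1}$. Its *defect* is $\|dM\|$.

An expectation of degree $0$ is the same as an element $M\in C(X,\ell^1(G))^{**}$ summing to $1_X$, and its defect is $\sup_g\|gM-M\|$. The space $C(\beta G,\ell^1(G))$ is the algebra $\ell_u(G)$ of [DN1]. An invariant expectation in the sense of [DN1], restricted to $\ell_u(G)^*$, is an expectation of degree $0$ and defect $0$.

**Corollary B.** *Fix any $n\ge1$. The following are equivalent.*

1. *The action of $G$ on $X$ is amenable.*
2. *There is an expectation of degree $n-1$ with defect $0$.*
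3. *There is an expectation of degree $n-1$ with defect less than $n+1$.*
4. *$H_b^n(G,E^*)=0$ for every $(G,X)$-module $E$ of type M.*
5. *For every $(G,X)$-module $E$ of type M there is some $k\ge1$, which may depend on $E$, such that $\overline H{}_b^k(G,E^*)=0$.*

*In particular, for $X=\beta G$ each of these conditions characterises exactness of $G$.*

The constant in (3) is optimal, since $M(\mathbf g)=[\mathbf g]$ always has defect at most $n+1$.

Recall that a Banach algebra is *$n$-amenable* if its continuous Hochschild cohomology in degree $n$ vanishes for all dual bimodules.

**Corollary C.** *Let $G$ be a discrete group.*

1. *If $G$ is not amenable, there is a dual Banach $G$-module $E^*$ with $\overline H{}_b^n(G,E^*)\ne0$ for all $n\ge1$. Thus the bounded cohomological dimension with dual coefficients is always $0$ or $\infty$.*
2. *For each $n\ge1$, the algebra $\ell^1(G)$ is $n$-amenable if and only if $G$ is amenable.*
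3. *If $G$ is infinite, then $H_b^n(G,Z_{n-1})\ne0$ for all $n\ge1$. Thus every infinite group has infinite bounded cohomological dimension with arbitrary Banach coefficients.*

The vanishing statement in Theorem A is contained in Theorem 0. The amenable case of Corollary C(3) is a standard dimension shift, and no novelty is claimed for it. The new content is the non-vanishing statement in Theorem A and its consequences. The coefficient modules are non-trivial, and the results do not decide whether $H_b^n(F_2,\mathbb R)$ vanishes for $n\ge4$.

### 1.4. Method

A would-be primitive of $J_n$ attaches a cycle to each $n$-tuple in $G$. The vertices of that cycle define a finite measure on $G$, which we call its footprint.

We sample many points along the path of a random walk. If the action is not amenable, the walk can be chosen with a spectral gap. Tuples sampled in disjoint time intervals then have almost disjoint footprints (Section 3).

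Ramsey's theorem now gives $n+1$ sample points and a map from $G$ onto the vertices of an $n$-simplex, such that the cycle attached to each face almost misses the opposite vertex (Section 2). The images of these cycles are almost zero, whereas $J_n$ maps to the boundary of the simplex.

The idea that a long linear order should force large dimension was suggested by Mitchell's theorem on directed sets [Mi], which is not used in the proof.

## 2. A Ramsey obstruction

Let $\mathcal P_n(N)$ be the set of $n$-element subsets of $\{1,\dots,N\}$. Write $\sigma<\tau$ if $\max\sigma<\min\tau$. We regard elements of $\ell^1(Y)_+$ as measures on the set $Y$, and $\wedge$ denotes the pointwise minimum.

**Lemma 2.1.** *For all $n\ge1$ and $K,\varepsilon>0$ there is $N=N(n,K,\varepsilon)$ with the following property. Let $Y$ be a set, and let $\mu_\sigma\in\ell^1(Y)_+$, for $\sigma\in\mathcal P_n(N)$, satisfy*
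$$\|\mu_\sigma\|_1\le K,\qquad\sum_{\sigma<\tau}\|\mu_\sigma\wedge\mu_\tau\|_1\le\varepsilon.$$
*Then there are $\rho=\{t_0<\dots<t_n\}\in\mathcal P_{n+1}(N)$ and a decomposition $Y=A_0\sqcup\dots\sqcup A_n$ such that*
$$\mu_{\rho\setminus\{t_i\}}(A_i)\le\varepsilon\qquad(0\le i\le n).$$

*Proof.* By the finite Ramsey theorem, choose $N$ so that every colouring of $\mathcal P_{2n-1}(N)$ with at most $(1+K/\varepsilon)^{n-1}$ colours has a homogeneous set of size $2n+1$.

*Step 1: a position function.* For $1\le k\le N$ and $y\in Y$ put
$$f_k^-(y)=\max\{\mu_\sigma(y):\max\sigma\le k\},\qquad
f_k^+(y)=\max\{\mu_\sigma(y):\min\sigma>k\},$$
with $\max\emptyset=0$. Since $f_N^+=0$, we can define
$$\pi(y)=\min\{k\ge1:f_k^-(y)\ge f_k^+(y)\}.$$
We claim that, for every $\sigma$,
$$\mu_\sigma\big(\{y:\pi(y)\notin[\min\sigma,\max\sigma]\}\big)\le\varepsilon.\tag{2.1}$$
Let $y$ belong to this set, with $\mu_\sigma(y)>0$.

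- If $\pi(y)>\max\sigma$, take $k=\max\sigma$. Then $\mu_\sigma(y)\le f_k^-(y)<f_k^+(y)$, so $\mu_\sigma(y)\le\mu_\tau(y)$ for some $\tau>\sigma$.
- If $\pi(y)<\min\sigma$, take $k=\pi(y)$. Then $\mu_\sigma(y)\le f_k^+(y)\le f_k^-(y)$, so $\mu_\sigma(y)\le\mu_\tau(y)$ for some $\tau<\sigma$.

In both cases $\mu_\sigma(y)\le\sum_\tau(\mu_\sigma\wedge\mu_\tau)(y)$, where the sum runs over those $\tau$ with $\tau<\sigma$ or $\tau>\sigma$. Summing over $y$ proves (2.1).

*Step 2: the colouring.* Give the set $\{u_1<v_1<u_2<\dots<v_{n-1}<u_n\}$ the colour
$$\Big(\big\lfloor\varepsilon^{-1}\mu_{\{u_1,\dots,u_n\}}(\{\pi\le v_j\})\big\rfloor\Big)_{1\le j\le n-1}.$$
For $n=1$ there is only one colour. Choose a homogeneous set
$$H=\{t_0<w_1<t_1<\dots<w_n<t_n\}.$$
Put $\rho=\{t_0,\dots,t_n\}$, $w_0=0$, $w_{n+1}=N$ and
$$A_i=\{y:w_i<\pi(y)\le w_{i+1}\}.$$

On $A_0$ we have $\pi<t_1=\min(\rho\setminus\{t_0\})$. On $A_n$ we have $\pi>t_{n-1}=\max(\rho\setminus\{t_n\})$. So (2.1) gives the required bound for $i=0$ and $i=n$.

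Let $0<i<n$. The sets $H\setminus\{t_i,w_{i+1}\}$ and $H\setminus\{t_i,w_i\}$ have the same colour. For both, $\{u_1,\dots,u_n\}=\rho\setminus\{t_i\}$. The entry $v_i$ is $w_i$ in the first and $w_{i+1}$ in the second. Comparing the $i$-th coordinates of the two colours gives $\mu_{\rho\setminus\{t_i\}}(A_i)<\varepsilon$. ∎

For $\mathbf g=(g_1,\dots,g_n)\in G^n$ and $z\in\ell^1(G^n)$, define the *footprint*
$$\Phi(\mathbf g,z)=\sum_{j=1}^n\delta_{g_j}+\sum_{\mathbf h\in G^n}|z(\mathbf h)|\sum_{j=1}^n\delta_{h_j}\ \in\ \ell^1(G)_+.$$
The map $\Phi$ is $G$-equivariant and Lipschitz in $z$, and $\|\Phi(\mathbf g,z)\|_1=n(1+\|z\|_1)$.

Given $y_1,\dots,y_N\in G$ and a set of indices $\sigma$, write $y_\sigma$ for the tuple $(y_t)_{t\in\sigma}$, listed in increasing order of $t$.

**Proposition 2.2.** *Let $J$ be $J_n$ or $J_1^{\cup n}$. Let $R\ge0$, $0<\varepsilon<1$ and $N=N(n,n(1+R),\varepsilon)$. Let $b:G^n\to Z_{n-1}$ be any map bounded by $R$, not necessarily equivariant. Suppose that $y_1,\dots,y_N\in G$ and that the measures $\mu_\sigma=\Phi(y_\sigma,b(y_\sigma))$, for $\sigma\in\mathcal P_n(N)$, satisfy*
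$$\sum_{\sigma<\tau}\|\mu_\sigma\wedge\mu_\tau\|_1\le\varepsilon.$$
*Then for some $\rho\in\mathcal P_{n+1}(N)$,*
$$\|(J-db)(y_\rho)\|_1\ge(n+1)\big(1-(n+1)\varepsilon\big).$$

*Proof.* Take $\rho$ and $A_0,\dots,A_n$ from Lemma 2.1, with $Y=G$, and write $\rho_i=\rho\setminus\{t_i\}$. Define $r:G\to\{0,\dots,n\}$ by $r=i$ on $A_i$. If $j\ne i$, then $\mu_{\rho_i}(y_{t_j})\ge1>\varepsilon$, so $y_{t_j}\notin A_i$. Therefore
$$r(y_{t_j})=j\qquad(0\le j\le n).\tag{2.2}$$

Let $\mathbf e_0,\dots,\mathbf e_n$ be the standard basis of $\mathbb R^{n+1}$. For the rest of this proof, $\wedge$ is the exterior product. Give $\Lambda^k\mathbb R^{n+1}$ the $\ell^1$-norm of its standard basis, and let $\partial$ be contraction with the functional sending every $\mathbf e_i$ to $1$. This is the augmented oriented chain complex of the $n$-simplex, so it is exact. In particular, the kernel of $\partial$ on $\Lambda^n\mathbb R^{n+1}$ is spanned by
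$$\omega=\partial(\mathbf e_0\wedge\dots\wedge\mathbf e_n)=(\mathbf e_1-\mathbf e_0)\wedge\dots\wedge(\mathbf e_n-\mathbf e_{n-1}).$$
All $n+1$ coefficients of $\omega$ are $\pm1$.

Define linear contractions $T:\ell^1(G^k)\to\Lambda^k\mathbb R^{n+1}$ by
$$T[h_1,\dots,h_k]=\mathbf e_{r(h_1)}\wedge\dots\wedge\mathbf e_{r(h_k)}.$$
They commute with $\partial$. By (2.2), $TJ(y_\rho)=\omega$ for both choices of $J$.

Since $b(y_{\rho_i})$ is a cycle, $Tb(y_{\rho_i})=a_i\omega$ for some $a_i\in\mathbb R$. Choose a basis vector of $\Lambda^n\mathbb R^{n+1}$ that has $\mathbf e_i$ as a factor. Its coefficient in $Tb(y_{\rho_i})$ is $\pm a_i$, and only tuples with an entry in $A_i$ contribute to that coefficient. Hence
$$|a_i|\le\mu_{\rho_i}(A_i)\le\varepsilon.$$
Finally,
$$T\big((J-db)(y_\rho)\big)=\Big(1-\sum_{i=0}^n(-1)^ia_i\Big)\omega.$$
Since $\|\omega\|=n+1$ and $T$ is a contraction, the claim follows. ∎

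## 3. Random walks for non-amenable actions

In this section $G$ is countable.

### 3.1. A spectral gap

We need a version of Kesten's criterion [Ke] for actions that may have no invariant measure. Markov operators on groupoids are studied in [Ka], and a Kesten criterion for probability-measure-preserving groupoids is proved in [CDFK]. We give a full proof of the version needed here. Its exhaustion step is a fractional form of the greedy removal of Følner sets used, for example, in [BNSWW].

Let $S\subseteq G$ be finite and symmetric, with $e\in S$. An *$S$-network* is a family $c=(c_s)_{s\in S}$ of finite positive Radon measures on $X$, not all zero, such that $s_*c_s=c_{s^{-1}}$. Put $m=\sum_sc_s$. For every non-negative Borel function $f$,
$$\sum_s\int f(sx)\,dc_s(x)=\int f\,dm.\tag{3.1}$$
Choose Borel densities $p_s=dc_s/dm\ge0$ with $\sum_sp_s=1$ everywhere. For Borel $\eta:X\to\ell^2(G)$ define
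$$(P_c\eta)(x)=\sum_sp_s(x)\,s^{-1}\eta(sx).$$
On $L^2(X,m;\ell^2(G))$ we have
$$\langle P_c\eta,\eta'\rangle=\sum_s\int\langle\eta(sx),s\eta'(x)\rangle\,dc_s(x).$$
Thus $P_c$ is a contraction by (3.1), and it is self-adjoint because $s_*c_s=c_{s^{-1}}$.

**Proposition 3.1.** *If the action is not amenable, there are $S$ and an $S$-network $c$ with $\|P_c\|<1$.*

*Proof.* By non-amenability there are a finite symmetric $S\ni e$ and $\varepsilon_0>0$ such that, for every continuous $\xi:X\to\operatorname{Prob}(G)$, the function
$$f_\xi(x)=\sum_{s\in S}\|\xi(sx)-s\xi(x)\|_1$$
has maximum at least $\varepsilon_0$. Suppose, for a contradiction, that $\|P_c\|=1$ for every $S$-network $c$. For Borel $\zeta:X\to\ell^1(G)$ write
$$D_c(\zeta)=\sum_s\int\|\zeta(sx)-s\zeta(x)\|_1\,dc_s(x).$$

*Step 1. For every $S$-network $c$ and every $\varepsilon>0$ there is a Borel map $\zeta:X\to\ell^1(G)_+$ with*
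$$\|\zeta(x)\|_1\le1,\qquad\int\|\zeta\|_1\,dm>0,\qquad D_c(\zeta)\le\varepsilon\int\|\zeta\|_1\,dm.$$

The operator $P_c$ is self-adjoint of norm one, $|\langle P_c\eta,\eta\rangle|\le\langle P_c|\eta|,|\eta|\rangle$, and bounded maps are dense in $L^2$. So there is a non-zero bounded $\eta\ge0$ with
$$\sum_s\int\|\eta(sx)-s\eta(x)\|_2^2\,dc_s=2\|\eta\|^2-2\langle P_c\eta,\eta\rangle\le(\varepsilon/2)^2\|\eta\|^2.$$
Rescale so that $\|\eta(x)\|_2\le1$, and let $\zeta=\eta^2$ be the pointwise square. The inequality $\|a^2-a'^2\|_1\le\|a-a'\|_2\|a+a'\|_2$, Cauchy–Schwarz and (3.1) give
$$D_c(\zeta)\le(\varepsilon/2)\|\eta\|\cdot2\|\eta\|=\varepsilon\int\|\zeta\|_1\,dm.$$

*Step 2. For every $S$-network $c$ and every $\varepsilon>0$ there is a Borel map $\xi:X\to\operatorname{Prob}(G)$ with $D_c(\xi)\le2\varepsilon\,m(X)$.*

For $a,a'\in\ell^1(G)_+$ put
$$\Delta(a,a')=\max(\|a\|_1,\|a'\|_1)-\|a\wedge a'\|_1.$$
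Then $\Delta$ is Lipschitz, and $\Delta(a,a')\le\|a-a'\|_1\le2\Delta(a,a')$. Let $\mathcal Q$ be the set of non-negative $\xi\in L^1(X,m;\ell^1(G))$ such that $\|\xi(x)\|_1\le1$ almost everywhere and
$$\sum_s\int\Delta\big(\xi(sx),s\xi(x)\big)\,dc_s(x)\le\varepsilon\int\|\xi\|_1\,dm.$$
By (3.1), this set is well defined and closed. It contains $0$.

The $L^1$-norm is additive on the positive cone and bounded on $\mathcal Q$. So every non-empty totally ordered subset of $\mathcal Q$ is a Cauchy net, and its limit is an upper bound in $\mathcal Q$. By Zorn's lemma, $\mathcal Q$ has a maximal element $\xi$. Choose a non-negative Borel representative with $u(x):=\|\xi(x)\|_1\le1$ everywhere. It suffices to prove that $u=1$ almost everywhere.

Suppose not. Put $w_s(x)=\min(1-u(x),1-u(sx))$ and
$$c_s'=w_sc_s\quad(s\ne e),\qquad c_e'=(1-u)m-\sum_{s\ne e}c_s'.$$
Since $w_s\le1-u$ and $w_{s^{-1}}(sx)=w_s(x)$, this is an $S$-network, with total measure $(1-u)m\ne0$. Let $\zeta$ be given by Step 1 for $c'$ and $\varepsilon$. Set
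$$v(x)=\|\zeta(x)\|_1,\qquad\xi'=\xi+(1-u)\zeta,\qquad u'(x)=\|\xi'(x)\|_1.$$
Then $1-u'=(1-u)(1-v)\ge0$. Since $1-w_s(x)=\max(u(x),u(sx))$, it follows that
$$\max\big(u'(x),u'(sx)\big)\le\max\big(u(x),u(sx)\big)+w_s(x)\max\big(v(x),v(sx)\big).$$
We also have
$$\xi'(sx)\wedge s\xi'(x)\ \ge\ \big(\xi(sx)\wedge s\xi(x)\big)+w_s(x)\big(\zeta(sx)\wedge s\zeta(x)\big).$$
Taking norms in the second inequality and subtracting it from the first gives
$$\Delta\big(\xi'(sx),s\xi'(x)\big)\le\Delta\big(\xi(sx),s\xi(x)\big)+w_s(x)\,\Delta\big(\zeta(sx),s\zeta(x)\big).$$
All three terms vanish for $s=e$. Integrating and summing over $s$, we get
$$\begin{aligned}
\sum_s\int\Delta\big(\xi'(sx),s\xi'(x)\big)\,dc_s
&\le\varepsilon\int u\,dm+D_{c'}(\zeta)\\
&\le\varepsilon\int\big(u+(1-u)v\big)\,dm=\varepsilon\int u'\,dm.
\end{aligned}$$
So $\xi'\in\mathcal Q$. But $\xi'\ge\xi$ and $\int(1-u)v\,dm>0$, which contradicts maximality.

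*Step 3. For every $S$-network $c$, the infimum of $D_c(\xi)$ over continuous $\xi:X\to\operatorname{Prob}(G)$ is $0$.*

By (3.1), $D_c$ is $2$-Lipschitz on $L^1(X,m;\ell^1(G))$. Approximate the map from Step 2 by a simple map $\sum_j1_{B_j}a_j$, where $(B_j)$ is a finite Borel partition and $a_j\in\operatorname{Prob}(G)$. Choose compact sets $K_j\subseteq B_j$ of almost full measure, and a continuous partition of unity $(\varphi_j)$ with $\varphi_j=1$ on $K_j$. Then $\sum_j\varphi_ja_j$ is a continuous approximation with values in $\operatorname{Prob}(G)$.

*Step 4. The contradiction.* The set
$$\{f\in C(X):f\ge f_\xi\text{ for some continuous }\xi:X\to\operatorname{Prob}(G)\}$$
is convex and disjoint from the open convex set $\{f:\max f<\varepsilon_0\}$. By Hahn–Banach, a non-zero functional separates them and is bounded above on the latter set. Such a functional is positive. After normalising, we obtain a Radon probability measure $\nu$ with $\int f_\xi\,d\nu\ge\varepsilon_0$ for all continuous $\xi:X\to\operatorname{Prob}(G)$.

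The measures $c_s=\nu+(s^{-1})_*\nu$ form an $S$-network, and $D_c(\xi)\ge\int f_\xi\,d\nu\ge\varepsilon_0$ for all such $\xi$. This contradicts Step 3. ∎

### 3.2. Almost disjoint footprints

In the next statement it is essential that $B$ does not depend on $\mu$.

**Proposition 3.2.** *Suppose that the action is not amenable. For all $N\ge n\ge1$ and $K,\varepsilon>0$ there is a finite set $B\subseteq G$ with the following property. Let $\mu:G^n\times X\to\ell^1(G)_+$ be continuous, with*
$$\|\mu(\mathbf g;x)\|_1\le K,\qquad\mu(g\mathbf g;gx)=g\,\mu(\mathbf g;x)\quad(g\in G).$$
*Then there are $x\in X$ and $y_1,\dots,y_N\in B$ such that*
$$\sum_{\sigma<\tau}\|\mu(y_\sigma;x)\wedge\mu(y_\tau;x)\|_1\le\varepsilon,$$
*where $\sigma,\tau$ range over $\mathcal P_n(N)$.*

*Proof.* Take $S$ and $c$ from Proposition 3.1, scaled so that $m(X)=1$. Write $P=P_c$ and $\kappa=\|P\|<1$. Choose an integer $q\ge1$ with
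$$\binom Nn^2K\kappa^q\le\varepsilon.$$
Let $B$ be the set of products of at most $qN$ elements of $S$.

Run the following Markov chain for $qN$ steps. Choose $x_0$ with law $m$. Given the past, choose $s_k=s$ with probability $p_s(x_{k-1})$, and put $x_k=s_kx_{k-1}$. By (3.1), every $x_k$ has law $m$.

Let $\mathcal F_k$ be the $\sigma$-algebra generated by $x_0,s_1,\dots,s_k$. Put $\gamma_k=s_1^{-1}\cdots s_k^{-1}$, so that $x_k=\gamma_k^{-1}x_0$. For every bounded Borel map $\eta:X\to\ell^2(G)$, the definition of $P$ gives
$$\mathbb E\big[\gamma_{k+1}\eta(x_{k+1})\mid\mathcal F_k\big]=\gamma_k(P\eta)(x_k).\tag{3.2}$$

Set $y_j=\gamma_{qj}\in B$, and let $U_\sigma=\sqrt{\mu(y_\sigma;x_0)}\in\ell^2(G)$ be the pointwise square root. Then $\|U_\sigma\|_2\le\sqrt K$.

Fix $\sigma<\tau$. Put $k=q\max\sigma$ and $l=q\min\tau$, so that $l-k\ge q$. The vector $U_\sigma$ is $\mathcal F_k$-measurable. By equivariance,
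$$U_\tau=\gamma_l\sqrt{\mu(\gamma_l^{-1}y_\tau;x_l)}.$$
The tuple $\gamma_l^{-1}y_\tau$ depends only on $s_{l+1},\dots,s_{qN}$, and the conditional law of these steps given $\mathcal F_l$ depends only on $x_l$. Hence
$$\mathbb E[U_\tau\mid\mathcal F_l]=\gamma_l\,\eta(x_l)$$
for a Borel map $\eta:X\to\ell^2(G)$ bounded by $\sqrt K$. Iterating (3.2), and using that $x_k$ has law $m$, we obtain
$$\mathbb E\langle U_\sigma,U_\tau\rangle
=\mathbb E\big\langle U_\sigma,\gamma_k(P^{l-k}\eta)(x_k)\big\rangle
\le\sqrt K\,\|P^{l-k}\eta\|_{L^2(m)}\le K\kappa^q.$$

Since $\min(a,a')\le\sqrt{aa'}$ for real $a,a'\ge0$, it follows that
$$\mathbb E\sum_{\sigma<\tau}\|\mu(y_\sigma;x_0)\wedge\mu(y_\tau;x_0)\|_1\le\binom Nn^2K\kappa^q\le\varepsilon.$$
Some outcome of the chain therefore has the required property. ∎

## 4. Proof of Theorem A

The following standard convexity argument removes the bidual on any finite set of tuples.

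**Lemma 4.1.** *Let $E$ be a Banach $G$-module, $n\ge1$, $J\in C_b^n(G,E)$ and $\beta\in C_b^{n-1}(G,E^{**})$. Suppose that $\|\beta\|\le R$ and $\|J-d\beta\|<\theta$. Then for every finite non-empty $F\subseteq G^{n+1}$ there is $b\in C_b^{n-1}(G,E)$ with $\|b\|\le R$ and*
$$\|(J-db)(\mathbf g)\|<\theta\qquad(\mathbf g\in F).$$

*Proof.* An equivariant map on $G^n$ is freely determined by its values on $\{e\}\times G^{n-1}$. Apply Goldstine's theorem in each of these coordinates. This gives a net $b_\alpha\in C_b^{n-1}(G,E)$ with $\|b_\alpha\|\le R$ that converges to $\beta$ pointwise in the weak-\* topology.

If the lemma fails, the convex set $\{(J-db)|_F:\|b\|\le R\}\subseteq\ell^\infty(F,E)$ misses the open ball of radius $\theta$. By Hahn–Banach, some $\lambda\in\ell^1(F,E^*)$ of norm one is at least $\theta$ on this set. Passing to the limit along $b_\alpha$ gives $\langle(J-d\beta)|_F,\lambda\rangle\ge\theta$, a contradiction. ∎

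*Proof of Theorem A.* If the action is amenable, both classes vanish by Theorem 0, because $C(X,Z_{n-1})^*$ is of type M.

Suppose that the action is not amenable, and let $J$ be $J_n$ or $J_1^{\cup n}$. Since $\|J_n\|\le n+1$, it suffices to prove that $\|[J]\|\ge n+1$.

*Reduction to countable groups.* A finite set witnessing non-amenability generates a countable subgroup $G_0$ whose action on $X$ is not amenable. Choose representatives of the right cosets of $G_0$, including $e$. This gives a $G_0$-equivariant retraction $G\to G_0$, and hence a contractive $G_0$-map from $Z_{n-1}$ to the corresponding module for $G_0$. Restricting cochains to $G_0$ and applying this map to the coefficients is a contractive cochain map. It sends $J$ to the corresponding cocycle of $G_0$. So it suffices to prove the bound for $G_0$, and we may assume that $G$ is countable.

*The main argument.* Put $E=C(X,Z_{n-1})$. Suppose that some $\beta\in C_b^{n-1}(G,E^{**})$ satisfies
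$$\|J-d\beta\|<\theta<n+1.$$
Make the following choices, in this order.

1. Put $R=\|\beta\|$ and $K=n(1+R)$.
2. Choose $0<\varepsilon<1$ with $(n+1)(1-(n+1)\varepsilon)\ge\theta$.
3. Take $N=N(n,K,\varepsilon)$ from Lemma 2.1.
4. Take the finite set $B\subseteq G$ from Proposition 3.2.
5. By Lemma 4.1, take $b\in C_b^{n-1}(G,E)$ with $\|b\|\le R$ such that $\|(J-db)(\mathbf g)\|_E<\theta$ whenever all entries of $\mathbf g$ lie in $B$.

For $x\in X$ define $b_x:G^n\to Z_{n-1}$ by $b_x(\mathbf g)=b(\mathbf g)(x)$. Equivariance of $b$ says that $b_{gx}(g\mathbf g)=g\,b_x(\mathbf g)$. Therefore
$$\mu(\mathbf g;x)=\Phi\big(\mathbf g,b_x(\mathbf g)\big)$$
satisfies the hypotheses of Proposition 3.2.

That proposition yields $x\in X$ and $y_1,\dots,y_N\in B$ for which $b_x$ satisfies the hypotheses of Proposition 2.2. Hence, for some $\rho\in\mathcal P_{n+1}(N)$,
$$\|(J-db)(y_\rho)\|_E\ \ge\ \|(J-db_x)(y_\rho)\|_1\ \ge\ (n+1)\big(1-(n+1)\varepsilon\big)\ \ge\ \theta.$$
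All entries of $y_\rho$ lie in $B$, so this contradicts the choice of $b$. ∎

## 5. Proofs of the corollaries

We use the cone operator $h[\mathbf g]=[e,\mathbf g]$. It is bounded and satisfies $\partial h+h\partial=\mathrm{id}$.

*Proof of Corollary B.* The space $C(X,Z_{n-1})^{**}$ embeds isometrically in $W_{n-1}$, and its image is the kernel of $\partial$. Indeed, if $\partial w=0$ then $w=\partial hw$, and $\partial h$ is induced by a bounded map $\ell^1(G^n)\to Z_{n-1}$.

Let $\iota(\mathbf g)=[\mathbf g]$ for $\mathbf g\in G^n$, so that $d\iota=J_n$. By the previous paragraph, the expectations of degree $n-1$ are exactly the cochains
$$M=\iota-\beta,\qquad\beta\in C_b^{n-1}\big(G,C(X,Z_{n-1})^{**}\big).$$
For these, $dM=J_n-d\beta$. Thus (2) says that $[J_n]=0$, and (3) says that $\|[J_n]\|<n+1$. By Theorem A, conditions (1), (2) and (3) are equivalent.

Theorem 0 gives (1)⇒(4), and (4)⇒(5) is trivial.

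For (5)⇒(1), let $V$ be the $\ell^1$-direct sum of the modules $Z_k$ for $k\ge0$. Let $E=C(X,V)^*$, which is of type M. Each $C(X,Z_{k-1})^{**}$ is a submodule of $E^*$ and is the range of an equivariant contractive projection. If the action is not amenable, Theorem A therefore gives $\overline H{}_b^k(G,E^*)\ne0$ for every $k\ge1$, so (5) fails. ∎

*Proof of Corollary C.*

(1) Take $X$ to be a point in the last paragraph of the preceding proof. For amenable groups the dimension is $0$ by Johnson's theorem.

(2) If $G$ is amenable, then $\ell^1(G)$ is $n$-amenable for all $n\ge1$ by [J]. Otherwise, take $E^*$ from (1) and make it a dual $\ell^1(G)$-bimodule by letting $G$ act trivially on the right. Its continuous Hochschild complex is the inhomogeneous complex computing $H_b^*(G,E^*)$. So the Hochschild cohomology is non-zero in every positive degree. Complexifying the module gives the same conclusion for the complex group algebra.

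(3) If $G$ is not amenable, the class of $J_n$ in $H_b^n(G,Z_{n-1})$ is non-zero, because its image in $H_b^n(G,Z_{n-1}^{**})$ is non-zero by Theorem A.

Let $G$ be infinite and amenable. Then $\ell^1(G^{k+1})=c_0(G^{k+1})^*$ is a dual module without non-zero invariant vectors, so its bounded cohomology vanishes in all degrees. Put $Z_{-1}=\mathbb R$. The sequences
$$0\to Z_k\to\ell^1(G^{k+1})\xrightarrow{\ \partial\ }Z_{k-1}\to0\qquad(k\ge0)$$
are exact, and $h$ splits them as sequences of Banach spaces. Their long exact sequences give $H_b^n(G,Z_{n-1})\cong H_b^0(G,\mathbb R)=\mathbb R$. ∎
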